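# Condensation of non-reversible particle systems without product measures in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ sticky particles on $L$ sites, routed by a possibly non-reversible random walk. A site holding $n$ particles works at speed $1+(b+o(1))n^{-\gamma}$, where $0<\gamma<1/2$. Subject to this tail condition, the speed may depend arbitrarily on the other sites and on the past, and the service times need not be exponential. In general these systems are not attractive and have no known stationary measure. When the capacities of the walk are bounded below, we prove that above a fixed density a single site holds all but $O(L)$ particles and remains the condensate for a time $\exp(cN^{1-\gamma})$. On tori of dimension at least three there is no condensate at low density, so a phase transition takes place. We also show that an arbitrarily weak nearest-neighbour interaction with one bit of memory, acting on large piles, makes the condensate travel around a ring.

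## 1. Introduction

A conservative particle system condenses when a positive fraction of its particles gathers on one site. The standard example is the zero-range process with decreasing jump rates. Evans [E] identified the decay of the rates that produces condensation at finite density. The resulting stationary state is described rigorously in [JMP, GSS, AL, AGL1].

The condensate is metastable. On a fixed finite set, its position converges to a Markov chain whose rates are proportional to the capacities of the underlying walk. This was proved by Beltrán and Landim [BL] for reversible walks, by Landim [L] for the totally asymmetric ring, and by Seo [S] for all irreducible walks. Later work treats the critical exponent [LMS], two species [KL], and the symmetric ring in the thermodynamic limit, where $N/L$ is fixed [AGL2].

All of these results start from an explicit product formula for the stationary measure. In general the formula is lost if the service times are not exponential, or if the rate of a lone particle depends on a neighbouring site. It is therefore a basic question whether condensation is caused by the sticky rates alone. Hirschberg, Mukamel and Schütz [HMS1, HMS2] studied non-product models by simulation and mean-field theory. They found that condensation persists, but that the condensate may drift.

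Two obstacles stand in the way of a proof. First, capacity estimates and equivalence of ensembles both require the stationary measure. Second, the usual substitute, a monotone coupling, is unavailable because the rates decrease; see [RCG], which also describes the lack of rigorous results beyond product measures. Kim and Seo [KS] handled an unknown stationary measure for inclusion processes, using a diffusion parameter that vanishes with the size of the system. To our knowledge, condensation at fixed density has not been proved for any homogeneous system with size-independent rates and no explicit stationary measure.

This article makes three contributions.

1. Theorem 3.1 proves single-site condensation and metastability at high density, uniformly in $L$, assuming only the asymptotic form of the speed of large piles. It covers driven tori of every dimension and all tori of dimension $d\ge3$.
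2. Theorem 3.2 shows that large piles dissolve quickly at low density. For $d\ge3$ it excludes a macroscopic pile, which gives a phase transition.
3. Theorem 3.4 establishes, at fixed density, the drift scenario of [HMS2] for a variant of their model.

The proofs rest on a pathwise identity. The mass outside a given site is written as an expectation over a walk that runs against the particles and backward in time, waiting at each site until that site was last nearly empty. A wait of length $\tau$ meets noise of order $\tau^{1/2}$. The pile has $O(\tau)$ particles during the wait, so its excess speed yields a gain of order $\tau^{1-\gamma}$. For $\gamma<1/2$ the gain dominates.

Tracing busy periods backward is the classical last-passage description of queues in series [GW]. Our scale-by-scale union bound follows an idea used for greedy lattice animals and last-passage percolation [CGGK, M]. Here these ideas are applied to general routing and non-monotone rates.

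We do not treat $\gamma\ge1/2$, which includes the rates of [S], or mean-zero walks in dimensions one and two. We also do not identify the critical density or the law of the rare relocations of the condensate.

#### Organization of the article

The model is defined in Section 2 and the results are stated in Section 3. Section 4 introduces the Green potential, and Section 5 controls the noise along backward paths. Sections 6, 7 and 8 prove Theorems 3.1, 3.2 and 3.4, respectively.

## 2. Sticky particle systems

### 2.1. Underlying random walk

Let $S$ be a set of $L\ge2$ sites. Let $p$ be an irreducible, doubly stochastic matrix on $S$ with $p(x,x)=0$. The *backward walk* $(x_i)$ has transition matrix $Q(x,y)=p(y,x)$. We write $\mathbf P_y,\mathbf E_y$ for its law and expectation, and $\tau_x=\min\{i\ge0:x_i=x\}$.

The capacity $\mathrm{cap}(x,y)$ is the probability that the walk from $x$ visits $y$ before returning to $x$. It is symmetric, and it is the same for $p$ and $Q$. We assume that
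$$\mathrm{cap}(x,y)\ge 1/R\qquad\text{for all }x\ne y.\tag{W}$$

Let $\Pi$ be the matrix with all entries $1/L$. The Green matrix $G$ is determined by
$$(I-Q)G=G(I-Q)=I-\Pi,\qquad G\Pi=\Pi G=0 .$$
Put $\Delta=\max_z L^{-1}\sum_y|G(y,z)|$.

**Lemma 2.1.** *Let $S=(\mathbb Z/n\mathbb Z)^d$, and let $p$ be induced by a fixed finite-range kernel whose support generates $\mathbb Z^d$. If the kernel has non-zero mean, or if $d\ge3$, then* (W) *holds with $R$ independent of $n$. If $d\ge3$, then $\Delta\to0$ as $n\to\infty$.*

The proof is given in Section 4.

### 2.2. The particle system

#### Service mechanism

Each site carries a phase $\sigma_x$ in a fixed finite set. We are given non-negative matrices $r_0$ and $r_1$ on this set, with $r_0+r_1$ irreducible. Put $e(i)=\sum_j r_1(i,j)$. We normalize time so that $e$ has mean one under the stationary law of the chain with rates $r_0+r_1$.

Let $\eta_x$ be the number of particles at $x$, and write $N=\sum_x\eta_x$ and $\rho=N/L$. Site $x$ works at a *speed* $c_x(t)\ge0$, with $c_x=0$ when $\eta_x=0$. If its phase is $i$, it makes two kinds of transitions:

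- at rate $c_x\,r_0(i,j)$, the phase changes to $j$;
- at rate $c_x\,r_1(i,j)\,p(x,y)$, the phase changes to $j$ and a particle moves from $x$ to $y$.

A single phase gives exponential service. Every phase-type service law of mean one is included.

#### Speeds

The speeds are arbitrary predictable functionals of the history of $(\eta,\sigma)$. Fix $b>0$, $\gamma\in(0,1/2)$, and a non-increasing function $\omega$ with $\omega(n)\to0$. Our hypothesis is
$$\bigl|\,c_x-1-b\,\eta_x^{-\gamma}\bigr|\le\omega(\eta_x)\,\eta_x^{-\gamma}\qquad\text{whenever }\eta_x\ge1.\tag{T}$$
In particular $c_x\le c^*:=1+b+\omega(1)$. The following systems satisfy (T), with $g(n)=1+bn^{-\gamma}$.

1. The non-Markovian zero-range process with speed $g(\eta_x)$ and any phase-type service law.
2. The interacting system $c_x=g\bigl(\eta_x+f_x(\eta)\bigr)$, for any uniformly bounded functions $f_x\ge0$.
3. Any system with $c_x=g(\eta_x)$ when $\eta_x>K$ and arbitrary bounded speeds when $1\le\eta_x\le K$. These speeds may be disordered, may vanish, or may be chosen by a controller who sees the whole past.

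We write $\mathbb P,\mathbb E$ for the law and expectation of the system and $(\mathscr F_t)$ for its filtration. Conditioned on the past at a stopping time, the system is again of the same type. Constants depend only on $R,b,\gamma,\omega,r_0,r_1$ unless we say otherwise. They never depend on $L$, $N$ or the choice of speeds.

## 3. Main results

### 3.1. Condensation at high density

**Theorem 3.1.** *Assume* (W) *and* (T). *There are constants $\rho^*,c>0$ such that the following holds whenever $N\ge10\rho^*L$, with $\Theta=\exp(cN^{1-\gamma})$.*

1. *For every initial state, every $t\ge\Theta$ and every $r\ge0$,*
$$\mathbb P\Bigl[\max_x\eta_x(t)<N-\rho^*L-r\Bigr]\le N^9\exp(-c\,rN^{-\gamma}).$$
2. *If $\eta_x(0)\ge7N/8$, then*
$$\mathbb P\bigl[\eta_x(t)\ge3N/4\text{ for all }t\le\Theta^2\bigr]\ge1-\Theta^{-1}.$$

If the speeds are functions of the current state, then (1) holds under every stationary measure. Thus at large fixed density one site holds at least $N-\rho^*L-\sqrt N$ particles with high probability. The condensate forms within time $\Theta$ and then stays in place for time $\Theta^2$.

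### 3.2. Low density

**Theorem 3.2.** *Assume* (W), (T) *and $N\le L/(2c^*)$. Choose $K$ with $\omega(K)\le b$. The initial state is arbitrary.*

1. *For $t\ge8RN$ and $x\in S$, we have $\mathbb P[\eta_x(s)>K\text{ for all }s\le t]\le Ce^{-ct}$.*
2. *If $L\to\infty$, $N/L$ converges to a positive limit and $\Delta\to0$, then $L^{-1}\max_x\eta_x(t)\to0$ in probability, uniformly in $t\ge\lceil4RN\rceil$.*

Combining the two theorems with Lemma 2.1 gives the following.

**Corollary 3.3 (Phase transition).** *Consider the tori of Lemma 2.1 with $d\ge3$, and speeds that are functions of the current state and satisfy* (T). *Let $N/L\to\rho>0$. Under any sequence of stationary measures, $\max_x\eta_x=o(L)$ in probability if $\rho<1/(2c^*)$, while $\max_x\eta_x\ge(\rho-\rho^*-o(1))L$ with high probability if $\rho>10\rho^*$.*

### 3.3. A travelling condensate

Let $S=\mathbb Z/L\mathbb Z$ and $p(x,x+1)=1$, with exponential service, and fix $\alpha>1$. Call an occupied site $x$ *released* if $x-1$ has been empty at some time during the current occupation period of $x$. Set
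$$c_x=\alpha\,g(\eta_x)\ \text{ if $x$ is released},\qquad c_x=g(\eta_x)\ \text{ if $x$ is occupied and not released.}$$
This violates (T). In [HMS2], $g(n)=1+b/n$ and the factor $\alpha$ applies only while $x-1$ is empty. Here the factor persists until $x$ itself is empty.

Start with all particles at site $0$. Put $T_0=0$ and $T_{k+1}=\inf\{t\ge T_k:\eta_k(t)=0\}$, where sites are read modulo $L$.

**Theorem 3.4.** *There are $C,\rho_1$, depending only on $\alpha,b,\gamma$, with the following property. Let $N/L\to\rho>\rho_1$ and fix $\beta>0$. With probability tending to one, for all $k\le L^\beta$,*
$$\eta_k+\eta_{k+1}\ge N-CL\ \text{ on }[T_k,T_{k+1}),\qquad \bigl|(\alpha-1)(T_{k+1}-T_k)-N\bigr|\le CL .$$

For $\alpha=1$, Theorem 3.1 pins the condensate for a stretched exponential time. For every $\alpha>1$ it instead spills from each site to the next in a time of order $L$.

## 4. The Green potential

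In this section we introduce the potential and bound its fluctuations. Sections 4, 5 and 6.1 use only that the speeds are bounded, and not (T).

### 4.1. Estimates for the walk

The definition of $G$ gives $\mathbf E_y\tau_z=L\,(G(z,z)-G(y,z))$. The commute time identity [AF, Chapter 2], which does not require reversibility, states that
$$\mathbf E_y\tau_z+\mathbf E_z\tau_y=L/\mathrm{cap}(y,z).$$
Hence $0\le G(z,z)-G(y,z)\le R$. Since the columns of $G$ sum to zero, $|G|\le R$. Expanding the square and using $G(I-Q)=I-\Pi$, we also get
$$\sum_{z,w}p(z,w)\bigl(G(y,w)-G(y,z)\bigr)^2=2G(y,y)\le2R.\tag{4.1}$$

*Proof of Lemma 2.1.* Let $\hat p$ be the characteristic function of the kernel and $v$ its mean. Let $\theta$ range over the non-zero points of $(2\pi/n)\mathbb Z^d\cap(-\pi,\pi]^d$. The identities above give
$$\frac1{\mathrm{cap}(0,z)}=\frac2L\sum_\theta(1-\cos\theta\cdot z)\,\mathrm{Re}\frac1{1-\hat p(\theta)}\le\frac CL\sum_\theta\frac{|\theta|^2}{|\theta|^4+(v\cdot\theta)^2},$$
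because $\mathrm{Re}(1-\hat p)\asymp|\theta|^2$ and $\mathrm{Im}\,\hat p=v\cdot\theta+O(|\theta|^3)$. The right side is bounded if $d\ge3$, or if $d=1$ and $v\ne0$.

If $d=2$ and $v\neq0$, at most $Cnr(1+n2^kr^2)$ points satisfy $r\le|\theta|<2r$ and $|v\cdot\theta|\le2^kr^2$. This shell therefore contributes at most $C(n/r+n^2r)$ to the sum. Summing over dyadic $r\ge1/n$ gives $Cn^2$.

For $d\ge3$, Parseval's identity gives $\Delta^2\le CL^{-2}\sum_\theta|\theta|^{-4}\le Cn^2/L\to0$. $\square$

Set $a=1/(32R)$. For the walk started at $x$, let $H$ be the first return time to $x$.

**Lemma 4.1.** *Let $f\ge0$ be a function on $S$, and put $\|f\|=\sum_zf(z)$ and $Y=\sum_{0\le i<H}f(x_i)$. Then $\mathbf E_xY=\|f\|$, and for $V>0$,*
$$\mathbf E_x(Y-V)_+\le R\|f\|^2/V,\qquad \mathbf E_x\min\{Y,V\}\ge2a\min\{\|f\|,V\}.$$

*Proof.* The invariant measure is uniform, so an excursion visits each site once on average. From any starting point, the expected number of visits to $z\ne x$ before $\tau_x$ is at most $1/\mathrm{cap}(z,x)\le R$. The Markov property then gives $\mathbf E_xY^2\le2R\|f\|^2$.

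The first bound follows from $(Y-V)_+\le Y^2/(4V)$. The second follows from the Paley–Zygmund inequality, which gives $\mathbf P_x[Y\ge\|f\|/2]\ge1/(8R)$. $\square$

### 4.2. Evolution of the potential

Define $u_y=\sum_zG(y,z)\eta_z$. Then
$$u-Qu=\eta-\rho,\qquad|u|\le RN.\tag{4.2}$$
A bar will denote the average over sites. Put
$$F_y(s,t)=u_y(t)-u_y(s)-\int_s^t(\bar c-c_y)\,ds' .$$

We call a family $W(s,t)\ge0$ of $\mathscr F_t$-measurable variables *diffusive* if for each $\lambda_0$ there is $C_0$ such that
$$\mathbb E\bigl[e^{\lambda W(s,t)}\mid\mathscr F_s\bigr]\le C_0\,e^{C_0\lambda^2(t-s)}\qquad(0\le\lambda\le\lambda_0).\tag{4.3}$$
By Hölder's inequality, a sum of boundedly many diffusive families is diffusive. If a martingale has bounded jumps and its predictable quadratic variation grows at a bounded rate, then its absolute increments are diffusive, by the usual exponential supermartingale.

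**Lemma 4.2.** *The families $|F_y|$ are diffusive, with uniform constants.*

*Proof.* By the normalization of $e$, there is a function $\varphi$ with
$$\sum_j(r_0+r_1)(i,j)\,(\varphi(j)-\varphi(i))=1-e(i).$$
Put $e_z=c_z\,e(\sigma_z)$. The drift of $\eta$ is $(Q-I)e$, so the drift of $u_y$ is $\bar e-e_y$. The drift of $\varphi(\sigma_y)$ is $c_y-e_y$. Hence
$$u_y-\varphi(\sigma_y)+\overline{\varphi(\sigma)}$$
has drift $\bar c-c_y$. Its jumps are bounded because $|G|\le R$. Its quadratic variation grows at a bounded rate by (4.1). Finally, it differs from $u_y$ by a bounded quantity. $\square$

## 5. Backward paths

In this section we show that the noise collected along a backward path is paid for by the excess speed of the piles that it visits.

### 5.1. A multi-scale bound

Put $\psi(\tau)=\max\{\tau^{1-\gamma},\tau N^{-\gamma}\}$.

**Lemma 5.1.** *Let $W_1,W_2,\dots$ satisfy* (4.3) *for integers $s<t$, with $\lambda_0=1$ and a common $C_0$, and set $W_i(s,s)=0$. For $\delta\in(0,1]$ there are $C,c>0$, depending on $\delta,\gamma,C_0$, such that for every integer $t\ge0$ the variable*
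$$\Xi=\sup\Bigl\{\sum_{i=1}^k\bigl[W_i(t_{i+1},t_i)-\delta\psi(t_i-t_{i+1})\bigr]-Ck\Bigr\}$$
*satisfies $\mathbb E\exp(cN^{-\gamma}\Xi)\le2$. The supremum is over $k\ge0$ and integers $t=t_1\ge\dots\ge t_{k+1}\ge0$.*

*Proof.* Let $J=\lfloor\log_2N\rfloor$. An interval of length $\tau\ge1$ has class $j<J$ if $2^j\le\tau<2^{j+1}$, and class $J$ if $\tau\ge2^J$. In class $j$ we have $\psi(\tau)\ge\tau2^{-j\gamma}/2$. Set
$$\theta=\frac{\delta}{4(C_0+1)},\qquad\lambda_j=\theta2^{-j\gamma},\qquad X_i(s,s+\tau)=W_i(s,s+\tau)-\tfrac\delta2\psi(\tau)-M,$$
where $M$ is chosen below. For an interval of class $j$, (4.3) gives
$$\mathbb E\bigl[e^{\lambda_jX_i(s,s+\tau)}\mid\mathscr F_s\bigr]\le C_0\exp(-\lambda_j^2\tau-\lambda_jM).\tag{5.1}$$

Given $(t_i)$, list its intervals of class $j$ in order of increasing index. The $l$-th of them is specified by three integers:

- the increment $d_l\ge1$ of the index since the previous one, starting from index $0$;
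- the time gap $s_l\ge0$ since the previous one, starting from time $t$;
- its length.

Let $X^{(l)}$ be the corresponding value of $X$. Let $\Xi_j\ge0$ be the supremum, over all finite lists of this kind that fit in $[0,t]$, of
$$\sum_l\Bigl[X^{(l)}-2^{-j-1}\bigl(d_l+\tfrac\delta2s_l^{1-\gamma}\bigr)\Bigr].$$
We have $\sum_ld_l\le k$. By subadditivity of $s\mapsto s^{1-\gamma}$, we also have $\sum_ls_l^{1-\gamma}\le\sum_i\psi(t_i-t_{i+1})$. Therefore $\Xi\le\sum_{j\le J}\Xi_j$ if we take $C=M+1$.

The intervals in a list do not overlap, so (5.1) can be applied to them one after another. Bounding the supremum by a sum gives $\mathbb Ee^{\lambda_j\Xi_j}\le\sum_{m\ge0}q_j^m$, where
$$q_j=C_0e^{-\lambda_jM}\sum_{\tau\ge2^j}e^{-\lambda_j^2\tau}\sum_{d\ge1}e^{-\lambda_j2^{-j-1}d}\sum_{s\ge0}e^{-\lambda_j2^{-j-2}\delta s^{1-\gamma}}.$$
With $C'$ independent of $M$ and $j$,
$$q_j\le C'\,2^{C'j}\exp\bigl(-\theta^22^{(1-2\gamma)j}-\lambda_jM\bigr).$$
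Since $\gamma<1/2$, we can choose $M$ so that $q_j\le1/2$ for all $j$. Hölder's inequality now gives $\mathbb Ee^{\lambda\Xi}\le2$ for $1/\lambda=\sum_{j\le J}1/\lambda_j\le C'N^\gamma$. $\square$

### 5.2. Construction of the paths

Fix integers $K,t\ge0$ and a sequence of sites $\mathbf x=(x_1,x_2,\dots)$. Define $t_1=t$ and
$$t_{i+1}=\max\{\lfloor s\rfloor:0\le s\le t_i,\ \eta_{x_i}(s)\le K\},\qquad\max\emptyset=0 .$$
Let $\kappa=\min\{i:t_{i+1}=0\}$. If $t_{i+1}<t_i$, then $\eta_{x_i}>K$ on $[t_{i+1}+1,t_i]$, and we put
$$I_i=\int_{t_{i+1}+1}^{t_i}\eta_{x_i}(s)^{-\gamma}\,ds .$$
Otherwise we put $I_i=0$. For a given trajectory of the particle system, $t_{i+1}$ depends only on $x_1,\dots,x_i$.

**Lemma 5.2.** *Let $(E_y)_{y\in S}$ be uniformly diffusive families with $E_y(s,s)=0$, and let $\delta\in(0,1]$. There are $C,c>0$, depending also on $\delta$, $K$ and the constants of these families, and variables $\Xi(\mathbf x,t)\ge0$ with*
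$$\mathbb E\exp\bigl(cN^{-\gamma}\,\Xi(\mathbf x,t)\bigr)\le CL(t+1),\tag{5.2}$$
*such that for every finite $k\le\kappa$,*
$$\sum_{i\le k}E_{x_i}(t_{i+1},t_i)+\sum_{i\le k,\ i<\kappa}\eta_{x_i}(t_{i+1})\le\delta\sum_{i\le k}I_i+Ck+\Xi(\mathbf x,t).$$

*Proof.* Let $A_y$ and $B_y$ count the arrivals at $y$ and the departures from $y$. Since $p$ is doubly stochastic, both have intensity at most a constant $\Lambda$. For integers $s<s'$, put
$$W_i(s,s')=E_{x_i}(s,s')+\bigl(A_{x_i}(s,s']-\Lambda(s'-s)\bigr)_++B_{x_i}(s,s+1].$$
These families satisfy (4.3).

Let $i<\kappa$, and write $\tau=t_i-t_{i+1}$ and $W_i=W_i(t_{i+1},t_i)$. The site $x_i$ holds at most $K$ particles at some time of $[t_{i+1},t_i]$ that is less than $t_{i+1}+1$. Hence
$$E_{x_i}(t_{i+1},t_i)+\eta_{x_i}(t_{i+1})\le K+W_i,\qquad\max_{[t_{i+1},t_i]}\eta_{x_i}\le K+\Lambda\tau+W_i .$$
If $\tau\ge1$ and $W_i\le\tau$, the pile is at most $\min\{N,C\tau\}$, so that $I_i\ge c\psi(\tau)-1$. If $W_i>\tau$, then $\psi(\tau)\le W_i$. In all cases
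$$\psi(\tau)\le C'(I_i+1)+W_i .$$
Apply Lemma 5.1 with $\min\{1/2,\delta/(2C')\}$ in place of $\delta$. For $k<\kappa$ this gives
$$\sum_{i\le k}W_i\le\delta\sum_{i\le k}I_i+Ck+2\Xi .$$

For the last interval we have $I_\kappa\ge(t_\kappa-1)N^{-\gamma}$. Therefore
$$E_{x_\kappa}(0,t_\kappa)-\delta I_\kappa\le1+\Xi',\qquad\Xi'=\max_{y\in S,\ s\in\{0,\dots,t\}}\bigl(E_y(0,s)-\delta sN^{-\gamma}\bigr).$$
By (4.3), $\mathbb E\exp(\delta N^{-\gamma}\Xi'/C_0)\le C_0L(t+1)$. Take $\Xi(\mathbf x,t)=2\Xi+\Xi'$ and use the Cauchy–Schwarz inequality. $\square$

By Jensen's inequality, (5.2) also holds for the average of $\Xi(\mathbf x,t)$ over an independent random sequence $\mathbf x$.

## 6. Condensation and metastability

In this section we prove Theorem 3.1. We assume $N\ge L$ and write $D_x=N-\eta_x$. Since $N\ge\rho$, a large density also makes $N$ large.

### 6.1. The mass outside a slow site

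The following proposition says that a site which is slower than all other large piles collects all but $O(L)$ particles.

**Proposition 6.1.** *Fix $\delta\in(0,1]$, $K\ge0$ and $x\in S$. There are $C_1,c_1>0$, depending also on $\delta,K$, and a variable $\Xi\ge0$ with*
$$\mathbb P[\Xi>r]\le C_1N^7\exp(-c_1rN^{-\gamma})$$
*that have the following property. Let $t\le N^3$, let $v:[0,t]\to[0,1]$ be measurable, and put $V=\int_0^tv$. Suppose that, for almost every $s\le t$,*
$$c_y(s)\ge c_x(s)+\delta\,\eta_y(s)^{-\gamma}+v(s)\qquad\text{for all }y\ne x\text{ with }\eta_y(s)>K.\tag{6.1}$$
*Then*
$$D_x(t)\le D_x(0)-a\min\{D_x(0),V\}+C_1L+\Xi,\tag{6.2}$$
$$D_x(t)\le RN^2/V+C_1L+\Xi.\tag{6.3}$$
*If moreover $u_x(0)=\max_yu_y(0)$ and $\rho\ge2C_1$, then*
$$\eta_x(t)\ge a\min\{N,V\}-\Xi.\tag{6.4}$$

*Proof.* It suffices to treat integer $t$. Indeed, replacing $t$ by $\lfloor t\rfloor$ changes $V$ by at most one. The loss of particles from $x$ is at most $\max_{s\le N^3}B_x(s,s+1]$, over integers $s$, and this can be included in $\Xi$.

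Put $U_y=u_y-u_x+\rho\,\mathbf E_y\tau_x$. By (4.2) and $\mathbf E_xH=L$,
$$U_x=0,\qquad U_y-(QU)_y=\eta_y\quad(y\ne x),\qquad(QU)_x=D_x .$$
In particular $U_y=\mathbf E_y\sum_{i<\tau_x}\eta_{x_i}$.

Freeze the trajectory of the particle system. Run the backward walk from $x_0=x$, and define $t_i$ and $\kappa$ from $(x_1,x_2,\dots)$ as in Section 5.2. Then
$$m_k=U_{x_k}(t_k)+\sum_{1\le i<k}\bigl[U_{x_i}(t_i)-U_{x_i}(t_{i+1})+\eta_{x_i}(t_{i+1})\bigr],\qquad k\ge1,$$
stopped at $H$, is a martingale for the walk. It has bounded increments, and $\mathbf E_xm_1=D_x(t)$. The index $\nu=\min\{\kappa,H\}$ is a stopping time, so $D_x(t)=\mathbf E_xm_\nu$.

The drift of $U_y$ is $c_x-c_y$. Put $E_y=|F_y-F_x|$. For $1\le i<H$, condition (6.1) gives
$$U_{x_i}(t_i)-U_{x_i}(t_{i+1})\le C-\delta I_i-\int_{t_{i+1}}^{t_i}v+E_{x_i}(t_{i+1},t_i).$$
On $\{H\le\kappa\}$ the terminal value $U_{x_H}$ is zero. On $\{\kappa<H\}$ we write the terminal value as $U_{x_\kappa}(0)$ plus one more increment, and the integrals of $v$ then add up to $V$. Lemmas 4.2 and 5.2 yield
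$$D_x(t)\le\mathbf E_x\Bigl[C_1\nu+\mathbf 1\{\kappa<H\}\bigl(U_{x_\kappa}(0)-V\bigr)\Bigr]+\Xi,\tag{6.5}$$
where $\Xi$ includes $\max_{t\le N^3}\mathbf E_x\Xi(\mathbf x,t)$. Its tail bound follows from (5.2) and a union bound.

Let $Y=\sum_{1\le i<H}\eta_{x_i}(0)$. The strong Markov property at $\kappa$ shows that
$$D_x(t)\le C_1L+\mathbf E_x(Y-V)_++\Xi .$$
Since $(Y-V)_+=Y-\min\{Y,V\}$, Lemma 4.1 gives both (6.2) and (6.3).

If $x$ maximizes $u(0)$, then $U_y(0)\le\rho\,\mathbf E_y\tau_x$ for all $y$. Hence
$$\mathbf E_x\bigl[\mathbf 1\{\kappa<H\}U_{x_\kappa}(0)\bigr]\le\rho\,\mathbf E_x[H-\nu]=N-\rho\,\mathbf E_x\nu .$$
Inserting this in (6.5), we obtain
$$\eta_x(t)\ge\mathbf E_x\bigl[(\rho-C_1)\nu+V\mathbf 1\{\kappa<H\}\bigr]-\Xi\ge\mathbf E_x\min\{\rho H/2,V\}-\Xi .$$
Lemma 4.1 with $f=\rho/2$ gives (6.4). $\square$

### 6.2. Stability of the condensate

**Proposition 6.2.** *There are $c_0,\rho_0>0$ such that the following holds for all sufficiently large $\rho$, with $\Theta=\exp(c_0N^{1-\gamma})$. If $D_x(0)\le N/8$, then*
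$$\mathbb P\Bigl[\max_{s\le\Theta^2}D_x(s)>N/4\Bigr]\le\Theta^{-1},$$
*and, for $N^3\le t\le\Theta$ and $r\ge0$,*
$$\mathbb P\bigl[D_x(t)>\rho_0L+r\bigr]\le\Theta^{-1}+N^8\exp(-c_0rN^{-\gamma}).$$

*Proof.* Let $\delta=\min\{1,b(1-3^{-\gamma})/4\}$, and choose $K$ with $\omega(K)\le\delta$. While $D_x\le N/4$, we have $\eta_x\ge3\eta_y$ for all $y\ne x$. If also $\eta_y>K$, then (T) gives
$$c_y-c_x\ge\bigl[(b-\delta)-(b+\delta)3^{-\gamma}\bigr]\eta_y^{-\gamma}\ge2\delta\eta_y^{-\gamma}.$$
Thus (6.1) holds with $v=\delta N^{-\gamma}$ as long as $D_x\le N/4$.

Put $T=N^3/2$, and let $\Xi_k$ be the variable of Proposition 6.1 for the system restarted at time $kT$. Take $\rho$ so large that $C_1L+1\le N/32$ and $RN^2\le vT$.

Suppose that $D_x(kT)\le N/8$ and $\Xi_k\le N/32$. Applying (6.2) at a possible first exit time shows that $D_x\le N/4$ on $[kT,(k+2)T]$. Then (6.3) gives
$$D_x\le C_1L+1+\Xi_k\le N/8\qquad\text{on }[(k+1)T,(k+2)T].$$
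The argument can therefore be repeated with $k+1$ in place of $k$.

Let $c_0=c_1/128$ and $\rho_0=C_1+1$. The probability that $\Xi_k>N/32$ for some $k$ with $kT\le\Theta^2$ is at most $C_1N^7\Theta^{-2}\le\Theta^{-1}$. This proves the first claim. The second follows from the tail bound for $\Xi_k$ with $k=\lfloor t/T\rfloor-1$. $\square$

### 6.3. Formation of the condensate

Next we show that creating a condensate is much more likely than destroying one.

**Proposition 6.3.** *For every $\varepsilon>0$, all sufficiently large $\rho$ (depending on $\varepsilon$) and every initial state,*
$$\mathbb P\Bigl[\max_{t\le N^2}\max_x\eta_x(t)\ge7N/8\Bigr]\ge\exp(-\varepsilon N^{1-\gamma}).$$

*Proof.* Let $\mathcal A$ be the event in question. We construct a law $\widetilde{\mathbb P}$ on $[0,N^2]$ by lowering the speed of one site at a time, from $c_x$ to $\tilde c_x$. Whenever the two differ, we shall have $\tilde c_x\ge1/2$. By Girsanov's formula and the inequality $\tilde c\log(\tilde c/c)-\tilde c+c\le(c-\tilde c)^2/c$, the relative entropy $\mathcal H$ of $\widetilde{\mathbb P}$ with respect to $\mathbb P$ satisfies
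$$\mathcal H\le C\,\widetilde{\mathbb E}\int(c_x-\tilde c_x)^2\,ds .$$
We call this integral the *cost*. If $\widetilde{\mathbb P}(\mathcal A)\ge1/2$, the entropy inequality gives
$$\mathbb P(\mathcal A)\ge\exp(-2\mathcal H-2\log2).\tag{6.6}$$

Fix $\delta\le\min\{b/3,a/16\}$, and choose $K$ with $\omega(K)\le\delta$. Below, $C$ does not depend on $\delta$, and $\rho$ is large depending on $\delta$. The construction proceeds in stages, and we restart the clock at the beginning of each. If a stage fails, we stop modifying the speeds. In each stage, $\Xi$ denotes the variable of Proposition 6.1 for the modified system.

*Initial stage.* Let $x$ maximize $u(0)$. Put $v(s)=1/2$ for $s\le\sqrt N$, and $v(s)=N^{-\gamma}$ for $\sqrt N<s\le\sqrt N+\delta N^{1+\gamma}$. Let $V(s)=\int_0^sv$, and set
$$\tilde c_x=\min\{c_x,\,1-v(s)\}.$$
The stage fails if $\eta_x(s)<aV(s)/2$ at some time $s\ge\sqrt N$.

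Condition (6.1) holds because $c_y\ge1+\delta\eta_y^{-\gamma}$ when $\eta_y>K$. By (6.4), the stage does not fail if $\Xi\le a\sqrt N/4$. It then ends with $\eta_x\ge a\delta N/2$.

After time $\sqrt N$, and until failure, we have $c_x-\tilde c_x\le CV(s)^{-\gamma}$. The cost of the stage is therefore at most
$$C\sqrt N+CN^\gamma\int_0^{2\delta N}V^{-2\gamma}\,dV\le C\delta^{1-2\gamma}N^{1-\gamma}.$$

*Later stages.* Suppose that the largest pile is at $x$ and has size $m\in[a\delta N/2,\,7N/8)$. Set
$$\tilde c_x=\min\bigl\{c_x,\ 1+(b-3\delta)((1+\delta)m)^{-\gamma}\bigr\}.$$
The stage succeeds as soon as some pile reaches $(1+\delta)m$. It fails if, before that, $\eta_x$ drops below $(1-\delta)m$ or the time $T=4m^{1+\gamma}/a$ is exceeded.

During the stage, any $y\ne x$ with $\eta_y>K$ satisfies $c_y\ge\tilde c_x+2\delta\eta_y^{-\gamma}$. Thus (6.1) holds with $v=\delta m^{-\gamma}/2$. Moreover,
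$$vT=2\delta m/a\le N/8\le D_x(0).$$
If $\Xi\le a\sqrt N/4$, then $C_1L+\Xi\le\delta m$ for large $\rho$. In that case (6.2) gives
$$\eta_x(s)\ge(1-\delta)m+avs$$
throughout the stage. Since $avT=2\delta m$, the stage succeeds.

By (T), during the stage,
$$c_x-\tilde c_x\le(b+\delta)((1-\delta)m)^{-\gamma}-(b-3\delta)((1+\delta)m)^{-\gamma}\le C\delta m^{-\gamma}.$$
Its cost is therefore at most $C\delta^2m^{1-\gamma}$.

*Conclusion.* The value of $m$ grows by a factor of at least $1+\delta$ at each stage. Hence the number of stages is bounded in terms of $\delta$, their total duration is less than $N^2$, and the later stages cost at most $C\delta N^{1-\gamma}$ in total.

Since $\gamma<1/2$, the conditional probability that $\Xi>a\sqrt N/4$ in a given stage tends to zero as $N\to\infty$. Thus $\widetilde{\mathbb P}(\mathcal A)\ge1/2$ and $\mathcal H\le C\delta^{1-2\gamma}N^{1-\gamma}$. Taking $\delta$ small in (6.6) completes the proof. $\square$

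### 6.4. Proof of Theorem 3.1

Take $c=c_0$ from Proposition 6.2, and apply Proposition 6.3 with $\varepsilon=c_0/2$. Choose $\rho^*\ge\rho_0$ so large that both propositions apply. Part (2) is the first claim of Proposition 6.2.

For part (1), restart the system at time $t-\Theta$, so that we may assume $t=\Theta$. Apply Proposition 6.3 on successive intervals of length $N^2$. The probability that no pile reaches $7N/8$ by time $\Theta/2$ is at most
$$(1-\Theta^{-1/2})^{\lfloor\Theta/(2N^2)\rfloor}\le\Theta^{-1}.$$
Apply Proposition 6.2 at the first time that a pile does reach this size. The remaining time lies in $[N^3,\Theta]$. Hence the probability in (1) is at most
$$2\Theta^{-1}+N^8\exp(-crN^{-\gamma}).$$
This proves (1) for $r\le N$, and the case $r>N$ is trivial. $\square$

## 7. Low density

In this section we prove Theorem 3.2. At most $N$ sites are occupied, so $\bar c\le c^*N/L\le1/2$. Also $c_y\ge1$ when $\eta_y>K$. Thus $u_y$ has drift at most $-1/2$ while $\eta_y>K$.

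*Proof of* (1). On the event in question, $F_x(0,t)\ge t/2-2RN\ge t/4$. The claim follows from Lemma 4.2 and the exponential Chebyshev inequality. $\square$

*Proof of* (2). By restarting the system, we may assume that $t=\lceil4RN\rceil$. Fix $\varepsilon>0$ and put $n=\lceil\varepsilon L\rceil$. Run the backward walk from $x_1=y$, and let $k$ be independent of it and uniform on $\{1,\dots,n\}$. Since $\sum_{j<n}Q^j=n\Pi+(I-Q^n)G$, we have $\mathbf P[x_k=z]\le(1+2R/\varepsilon)/L$. Therefore, for every configuration,
$$\mathbf E|u_{x_k}|\le(1+2R/\varepsilon)\,\Delta N=o(L).\tag{7.1}$$

Define $t_i$ and $\kappa$ as in Section 5.2. By (4.2),
$$u_{x_j}(t_j)+\sum_{i<j}\bigl[u_{x_i}(t_i)-u_{x_i}(t_{i+1})+\eta_{x_i}(t_{i+1})-\rho\bigr],\qquad j\ge1,$$
is a martingale for the walk. Its time increments satisfy
$$u_{x_i}(t_i)-u_{x_i}(t_{i+1})\le1-\tfrac12(t_i-t_{i+1})+|F_{x_i}(t_{i+1},t_i)|.$$

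Stop the martingale at $\min\{k,\kappa\}$. Apply Lemma 5.2 with $\delta=1/4$, noting that $I_i\le t_i-t_{i+1}$. On $\{\kappa\le k\}$, the terminal value $u_{x_\kappa}(0)\le RN$ is cancelled by the remaining term $-t/4$. Hence
$$u_y(t)\le Cn+\mathbf E\,\Xi(\mathbf x,t)+\mathbf E\max_{s\in\{0,\dots,t\}}|u_{x_k}(s)|.$$
By (5.2), the second term is $o(L)$ in probability, uniformly in $y$.

For the third term, use a time grid of mesh $n$, which has $O(1/\varepsilon)$ points, and apply (7.1) at each point. Between grid points, every $u_z$ changes by at most $c^*n+\max|F|$. The maximum is over sites and pairs of integer times up to $t$, and it is $o(L)$ in probability by Lemma 4.2. Thus $\max_yu_y(t)\le C\varepsilon L+o(L)$.

In the other direction, $u\ge Qu-\rho$ and (7.1) give
$$u_y(t)\ge\mathbf Eu_{x_k}(t)-\rho n\ge-C\varepsilon L-o(L).$$
Since $\eta=u-Qu+\rho$ and $\varepsilon$ is arbitrary, the claim follows. $\square$

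## 8. The travelling condensate

In this section we prove Theorem 3.4. Constants depend only on $\alpha,b,\gamma$, and $N$ is large. The symbol $\ell$ stands for a quantity bounded by a fixed power of $\log N$.

### 8.1. Preliminaries

Lift the ring to $\mathbb Z$. Define heights $h_y$, which increase by one at each jump out of $y$ and satisfy $h_{y-1}-h_y=\eta_y$. In this section we put
$$F_y(s,t)=h_y(t)-h_y(s)-\int_s^tc_y .$$
These are martingale increments, and $|F_y|$ is diffusive.

Define $w_1=1/\alpha$ and $w_{n+1}=(1+g(n)w_n)/\alpha$, and put $\Phi(n)=w_1+\dots+w_n$. The $w_n$ are bounded because $g(n)\to1<\alpha$. If $y$ is not released and receives particles at rate at least $\alpha$, then $\Phi(\eta_y)$ has drift at least one.

By (4.3), (5.2) and union bounds, the following hold up to time $N^{\beta+2}$ with probability tending to one. We work on this event.

- Over any interval of length $r$, the martingale parts of all $h_y$ and $\Phi(\eta_y)$ change by at most $C(1+\sqrt r)\log^2N$.
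- In Lemma 5.2, with $K=0$, $\delta=\min\{1,b/2\}$ and $E_y=|F_y|$, we have $\Xi(\mathbf x,t)\le\sqrt N$ for all integers $t$ and all sequences $\mathbf x=(y,y-1,\dots)$.

We shall use the following observation twice. Suppose that on $[s,s+r]$ the site $y$ is occupied and $c_{y-1}-c_y\le-\frac b2\eta_y^{-\gamma}$. Then
$$r\le C\eta_y(s)^{1+\gamma}+\ell.\tag{8.1}$$
Indeed, on this interval $\eta_y\le m:=\eta_y(s)+C(1+\sqrt r)\log^2N$, and $0<m-\frac b2rm^{-\gamma}$. Since $(1+\gamma)/2<1$, this implies (8.1).

On $[T_k,T_{k+1})$ the site $k$ is occupied and released. On this interval, put
$$X(t)=k+1,\qquad D(t)=N-\eta_k(t)-\eta_{k+1}(t).$$
The process $D$ cannot jump upward at the times $T_k$.

### 8.2. Proof of Theorem 3.4

We prove by induction on $k$ that
$$\eta_k(T_k)\ge N/2,\qquad\eta_{k+1}(T_k)\le\ell,\qquad D\le CL\ \text{ on }[0,T_k).\tag{8.2}$$
This is clear for $k=0$. Assume that it holds up to $k$.

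**Step 1: the receiving site.** Suppose that $k+1$ is released at time $T_k$. For a time $\sqrt N$ we have $\eta_k\ge N/4$ and $\eta_{k+1}=o(N)$. Hence (8.1) applies, and $k+1$ is emptied within time $\ell$.

Thus, in every case, $k+1$ is not released on $[T_k+\ell,T_{k+1})$. The drift of $\Phi(\eta_{k+1})$ then gives
$$\eta_{k+1}(T_k+r)\ge cr\qquad\text{for }\ell\le r\le T_{k+1}-T_k .$$
The site $k$ starts with at least $N/2$ particles and has bounded speed. Consequently
$$cN\le T_{k+1}-T_k\le CN,\qquad\int_{T_k}^{T_{k+1}}|c_{k+1}-1|\le CN^{1-\gamma}.\tag{8.3}$$

The process $h_{X(t)}(t)$ can only jump downward when $X$ changes. Summing (8.3) over cycles, we obtain for $s\le t<T_{k+1}$
$$h_{X(t)}(t)-h_{X(s)}(s)\le(1+C_2N^{-\gamma})(t-s)+C_2N^{1-\gamma},\qquad X(t)-X(s)\le1+\frac{C(t-s)}N.\tag{8.4}$$
Fix $\varepsilon\le1/4$ with $\frac b2\varepsilon^{-\gamma}\ge C_2+1$.

**Step 2: the rest of the ring.** Let $t<T_{k+1}$ be an integer such that $D\le\varepsilon N$ on $[0,t]$. Let $X(t)<y\le X(t)+L-2$. Follow the backward path $x_i=y-i+1$ until $x_i=X(t_i)$ or until it reaches time $0$. Let $\nu$ be the number of indices used and $s$ the final time.

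We check that the path avoids the two condensate sites. Before it stops, it lies strictly to the right of $X$. For $j\ge1$, the site $j-1+L$ is empty at time $T_j$. Induction on $i$ shows that the path leaves this site at a time no smaller than $\lfloor T_j\rfloor$. Hence $x_i\le X(\cdot)+L-2$ on $[t_{i+1}+1,t_i]$.

The piles along the path are therefore at most $\varepsilon N$, and
$$\sum_iI_i\ge(\varepsilon N)^{-\gamma}(t-s-\nu).$$
If the path reaches time $0$, it does so at a site of $[1,L-1]$, whose initial height is $h_{X(0)}(0)$. So in both cases the path ends at height $h_{X(s)}(s)$.

We have $h_{x_i}=h_{x_{i+1}}-\eta_{x_i}$, and $c_{x_i}\ge1+b\eta_{x_i}^{-\gamma}$ on occupied sites. Lemma 5.2 thus gives
$$h_y(t)\ge h_{X(s)}(s)+\Bigl(1+\tfrac b2(\varepsilon N)^{-\gamma}\Bigr)(t-s)-C\nu-\sqrt N .$$
Since $\nu\le y-X(s)+1$, comparison with (8.4) yields
$$\eta_{X(t)+1}(t)+\dots+\eta_y(t)=h_{X(t)}(t)-h_y(t)\le C\,(y-X(t))+CN^{1-\gamma}.\tag{8.5}$$

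Taking $y=X(t)+L-2$ gives $D(t)\le CL$. In one unit of time $D$ increases by at most $\ell$. If $\rho_1$ is large, $D$ therefore never reaches $\varepsilon N$. We conclude that $D\le CL$ on $[0,T_{k+1})$, and in particular $\eta_{k+1}(T_{k+1})\ge N/2$.

**Step 3: the next receiving site.** During the second half of $[T_k,T_{k+1})$, the site $k+1$ is not released and holds at least $cN$ particles. By (8.5), $\eta_{k+2}\le CN^{1-\gamma}$ there. So (8.1) applies to $k+2$.

This site is emptied within time $CN^{1-\gamma^2}=o(N)$, and each later occupation period lasts at most $\ell$. Hence $\eta_{k+2}(T_{k+1})\le\ell$, with a power of $\log N$ that does not depend on $k$. This completes the induction for (8.2).

**Step 4: the duration of a cycle.** On $[T_k,T_{k+1})$, the drift of $\eta_{k+1}$ is $\alpha g(\eta_k)-c_{k+1}$. By (8.3),
$$N\ge\eta_{k+1}(T_{k+1})\ge(\alpha-1)(T_{k+1}-T_k)-CN^{1-\gamma}.$$
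Until the first time that $\eta_k\le\sqrt N$, we have $g(\eta_k)=1+o(1)$. At that time $\eta_{k+1}\ge N-CL-\sqrt N$. Using (8.3) again, we obtain
$$(\alpha-1)(T_{k+1}-T_k)\ge N-CL-o(N).$$
These two bounds and (8.2) prove the theorem. $\square$
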